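# The K-User MIMO Multiple Access Channel with an Arbitrarily Varying Eavesdropper

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian MIMO multiple access wiretap channel with any number $K$ of transmitters. The main channel is fixed and public, while an $N_E$-antenna eavesdropper has a channel that changes arbitrarily in time. For $K=2$, He, Khisti and Yener proved that orthogonalizing the users attains the secrecy degrees of freedom (s.d.o.f.) region. We give an outer bound for all $K$ and all channel matrices that contains their converse. It determines the region for several families, including generic channels in which each user's antenna number $N_T$ divides the receiver's antenna number $N_R$. We then show that orthogonalization is not optimal in general. For three users with a generic channel and $N_E<N_T\le N_R$, it is suboptimal exactly when $N_E<2(N_R-N_T)<N_T+N_E$. For any number of users of equal rank $r>N_E$, time division is optimal exactly when their signal spaces share a subspace of dimension $r-N_E$. The gains come from aligning the users' randomization across power levels by linear hashing.

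## I. Introduction

Results on the wiretap channel [1], [2] usually rely on some knowledge of the eavesdropper's channel. He and Yener [3] assumed only a bound $N_E$ on its number of antennas. They showed that an invertible $t\times t$ link then carries $[t-N_E]^+$ s.d.o.f. under strong secrecy.

He, Khisti and Yener [4] solved the two-user multiple access version of this model. It is optimal to give the users linearly independent subspaces at the receiver and to run the code of [3] in each. Their converse rests on the generalized singular value decomposition, which is specific to a pair of matrices. We know of no earlier result for three or more users.

The natural conjecture is that orthogonalization remains optimal for every $K$. We disprove it and identify large ranges in which it does hold:

- We prove an outer bound for arbitrary $K$ and arbitrary matrices. It recovers the theorem of [4] and gives new exact regions for every $K$.
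- For any number of users of equal rank, we give a necessary and sufficient condition for time division to be optimal.
- For three users with equal antenna numbers and a generic channel, we find all configurations in which orthogonalization is suboptimal. We also determine the loss up to a constant factor.

We do not obtain the exact region in the cases where orthogonalization fails.

Structured codes are known to help when the eavesdropper's channel is fixed or drawn from a continuous distribution [5]–[9]. In those models one user can jam on behalf of another. Here the eavesdropper can null all users but one, so each user must hide its own message.

Several ingredients come from earlier work. Our scheme decodes linear functions as in compute-and-forward [10], including its version with signal levels [11]. It uses a form of leftover hashing for several sources [12], and it quantizes the eavesdropper's states as in [3]. The converse uses an entropy inequality in the spirit of Marstrand's projection theorem [13] and the aligned image sets bound [14].

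Section II gives the model, Section III an example, and Section IV the results. Sections V and VI prove achievability and the converse. Section VII concludes.

Logarithms are to base 2, and $[x]^+=\max\{x,0\}$. Eigenvalues are ordered as $\lambda_1\ge\lambda_2\ge\cdots$. We write $x(\mathcal A)=\sum_{j\in\mathcal A}x_j$. The symbol $\asymp$ means equality up to factors independent of the power $P$, and $\delta_n$ denotes a sequence tending to zero.

## II. System Model

At time $i$ the receiver and the eavesdropper observe

$$Y(i)=\sum_{k=1}^K H_kX_k(i)+Z(i),\qquad \tilde Y(i)=\sum_{k=1}^K\tilde H_k(i)X_k(i).$$

Here $Z(i)\sim\mathcal{CN}(0,I_{N_R})$ is independent over time, and the $H_k$ are fixed and public. The matrices $\tilde H_k(i)$ have $N_E\ge1$ rows and form an arbitrary sequence $\gamma$ that only the eavesdropper knows.

The messages $W_k$ are independent and uniform, with rates $R_{s,k}$. Encoders may use private randomness and must satisfy $\mathbb E\sum_{i\le n}\|X_k(i)\|^2\le nP$. Rates are achievable if the error probability vanishes and

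$$\lim_{n\to\infty}\ \sup_\gamma\ I(W_1,\dots,W_K;\tilde Y^n_\gamma)=0. \tag{1}$$

The s.d.o.f. region $\mathcal D$ is the closure of the set of limits of $(R_{s,k}/\log P)_k$ as $P\to\infty$. Let $d_\Sigma$ be the maximum of $\sum_k d_k$ over $\mathcal D$.

Let $\mathcal V_k$ be the column space of $H_k$, and $r_k=\dim\mathcal V_k$. If $r_k\le N_E$, the eavesdropper can recover $H_kX_k$, so $R_{s,k}=0$. We therefore assume $r_k>N_E$ for all $k$.

The *orthogonalization region* $\mathcal D_\perp$ is the convex hull of the points $([\dim\mathcal V_k'-N_E]^+)_k$, over all linearly independent subspaces $\mathcal V'_k\subseteq\mathcal V_k$. Its largest sum is denoted $d_\Sigma^\perp$. Zero-forcing, the single-user code of [3] and time sharing give $\mathcal D_\perp\subseteq\mathcal D$, as in [4]. The main theorem of [4] states that $\mathcal D=\mathcal D_\perp$ when $K=2$.

A *generic symmetric channel* has $N_T$ antennas at each user, with $N_E<N_T\le N_R$. Its matrices lie outside a fixed proper algebraic set, so that sums and intersections of the $\mathcal V_k$ have their generic dimensions. For such a channel,

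$$d^\perp_\Sigma=\max_{1\le j\le K}\{\min(jN_T,N_R)-jN_E\},\qquad \mathcal D_\perp=\Big\{0\le d_k\le N_T-N_E,\ \sum_k d_k\le d_\Sigma^\perp\Big\}. \tag{2}$$

Indeed, $j$ active users occupy at most $\min(jN_T,N_R)$ dimensions. Each vertex in (2) is reached by serving all active users but one with $N_T$ dimensions. Thus $\mathcal D=\mathcal D_\perp$ if and only if $d_\Sigma=d^\perp_\Sigma$, by the single-user bounds of [3].

## III. Motivation

Take $K=3$, $N_T=2$, $N_R=3$, $N_E=1$, and

$$y_1=x_{11}+x_{31}+z_1,\qquad y_2=x_{12}+x_{22}+z_2,\qquad y_3=x_{23}+x_{33}+z_3,$$

where $x_{kj}$ is sent by user $k$. A user needs two dimensions to keep anything secret, so $d_\Sigma^\perp=1$.

The following heuristic suggests that more is possible. Split each receive antenna into a lower and an upper power level, each worth half a dimension, and assign the levels as follows.

| | $y_1$ | $y_2$ | $y_3$ |
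|---|---|---|---|
| upper level | user 3 | user 2 | user 3 |
| lower level | user 1 | user 1 | user 2 |

Each user holds two half-dimensions and gives up one for secrecy, which suggests a total of $3/2$.

The obstacle is that a user who signals on an upper level must also randomize the level beneath it, and that level belongs to someone else. We make this randomization harmless by drawing it from the kernels of linear hashes shared by all users. This succeeds only in part. After permuting the users' roles over time, we obtain

$$13/12\le d_\Sigma\le 3/2.$$

## IV. Main Results

**Theorem 1.** Let $\mathcal S$ be a set of users. Let $\mathcal U\subseteq\mathbb C^{N_R}$ be a subspace such that $z_k=\dim(\mathcal U\cap\mathcal V_k)\ge r_k-N_E$ for all $k\in\mathcal S$. Then all achievable rates satisfy

$$\sum_{k\in\mathcal S}\frac{z_k}{r_k-N_E}\,R_{s,k}\le\dim\mathcal U\cdot\log P+O(\log\log P). \tag{3}$$

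This holds even if (1) is relaxed to a leakage of $o(n)$.

**Corollary 1.**

(a) For $K=2$, the bounds (3) give $\mathcal D=\mathcal D_\perp$, which is the theorem of [4].

(b) If $\dim\bigcap_k\mathcal V_k\ge\max_kr_k-N_E$, then $\mathcal D$ is the time-division simplex $\{d\ge0:\sum_kd_k/(r_k-N_E)\le1\}$.

(c) A generic symmetric channel has $d_\Sigma<d^\perp_\Sigma+N_E$ for every $K$. Its region $\mathcal D$ is exactly the polytope in (2) if $N_T$ divides $N_R$, or if $K\le\lceil N_R/N_T\rceil$.

The next two theorems show where orthogonalization stops being optimal.

**Theorem 2.** Let $K\ge2$, let $H_1,\dots,H_K$ be any matrices of equal rank $r>N_E$, and put $z=\dim\bigcap_k\mathcal V_k$. Then

$$d_\Sigma\ge r-N_E+\frac{[r-N_E-z]^+}{(K-1)\,K!}. \tag{4}$$

Consequently, time division attains $d_\Sigma$ if and only if $z\ge r-N_E$.

The last sentence follows from (4) and Corollary 1(b). For a generic symmetric channel with $N_R\le N_T+N_E$, we have $d^\perp_\Sigma=N_T-N_E$ and $z=[N_R-K(N_R-N_T)]^+$. In this range, for every $K$,

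$$\mathcal D=\mathcal D_\perp\iff(K-1)(N_R-N_T)\le N_E.$$

**Theorem 3.** Consider a generic symmetric channel with $K=3$. Put $s=N_R-N_T$ and

$$\Delta=\big[\min\{N_E,\ N_T-N_E,\ 2s-N_E,\ N_T+N_E-2s\}\big]^+.$$

Then

$$d_\Sigma^\perp+\Delta/12\ \le\ d_\Sigma\ \le\ d_\Sigma^\perp+\lceil\Delta/2\rceil. \tag{5}$$

In particular, $\mathcal D\neq\mathcal D_\perp$ if and only if $N_E<2s<N_T+N_E$.

In the proof of Theorem 3 we write

$$\rho=N_T-N_E,\qquad e=[s-N_E]^+,\qquad z=[N_T-2s]^+.$$

For $s\le N_T$, the triple intersection has dimension $z$, and the pairwise intersections have dimension $N_T-s$. Checking $s\le N_E$ and $s\ge N_E$ separately gives

$$d^\perp_\Sigma=\rho+e,\qquad\Delta=[\rho-z-2e]^+. \tag{6}$$

## V. Achievability

### A. Hash designs

Fix a number $L$ of power levels. A *profile* is a chain of subspaces $F=(F^1\supseteq\dots\supseteq F^L)$ of $\mathbb C^{N_R}$. Sums, intersections and inclusions of profiles are taken level by level. A subspace is identified with a constant profile.

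Any two profiles $M,F$ have a common adapted basis, meaning that each $M^l$ and each $F^l$ is spanned by basis vectors. For a basis vector $b$, let $h_F(b)$ be the number of levels $l$ with $b\in F^l$. List the numbers $[h_M(b)-h_F(b)]^+$ and delete the $N_E$ largest. Define $\tau(M|F)$ to be the sum of the rest, divided by $L$.

With $F^{L+1}=\{0\}$, define a positive definite matrix $\Gamma_F$ by

$$v^*\Gamma_Fv=\sum_{l=0}^LP^{-l/L}\operatorname{dist}(v,F^{l+1})^2 .$$

In an adapted basis, $v^*\Gamma_Fv\asymp\sum_bP^{-h_F(b)/L}|v_b|^2$. It follows that

$$\Gamma_F+\Gamma_{F'}\asymp\Gamma_{F\cap F'},\qquad\sum_{l>N_E}\log\lambda_l(I+\Gamma_M^{-1}\Gamma_F)=\tau(M|F)\log P+O(1). \tag{7}$$

Thus $\tau(M|F)$ is independent of the basis, increasing in $M$ and decreasing in $F$. Also $\tau(M|F)=\tau(M|M\cap F)$.

A *design* consists of a finite set of slot classes, used equally often, and a finite set $\mathcal J$ of hashes. Hash $j$ has an owner, a size $x_j\ge0$, and in each class a profile $F_j$ called its *floor*. Informally, hash $j$ reads only the part of the received signal above its floor, and all users other than its owner hold it at known values.

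Let $\mathcal J_k$ be the set of hashes owned by user $k$. Put $F_{\mathcal A}=\bigcap_{j\in\mathcal A}F_j$, with $F_\emptyset=\mathbb C^{N_R}$. Write $\bar\tau$ for the average of $\tau$ over the classes.

**Proposition 1.** Suppose that for every user $k$ and every $\mathcal A\subseteq\mathcal J$ meeting $\mathcal J_k$, there is $\mathcal A'\subsetneq\mathcal A$ with

$$x(\mathcal A\setminus\mathcal A')\le\bar\tau(\mathcal V_k\cap F_{\mathcal A'}\,|\,F_{\mathcal A}). \tag{8}$$

Then $(x(\mathcal J_1),\dots,x(\mathcal J_K))\in\mathcal D$.

The proof is in Appendix A.

### B. Proof of (4)

Put $\rho=r-N_E$ and $\Delta=\rho-z$. We may assume $\Delta>0$.

Take $L=K-1$, and let the classes be the $K!$ orderings of the users. The hashes are the sequences $\sigma$ of $l$ distinct users, $0\le l\le L$. Each is owned by some user not in it.

For $l\ge1$, let $D_\sigma$ be the profile equal to $\mathbb C^{N_R}$ on levels below $l$, to $\bigcap_{j\in\sigma}\mathcal V_j$ on level $l$, and to $\{0\}$ above. For the empty sequence let $D_\sigma=\{0\}$. Extending $\sigma$ enlarges $D_\sigma$. The floor of $\sigma$ is $D_\sigma$ in classes that begin with $\sigma$, and $\mathbb C^{N_R}$ in all other classes.

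A fraction $\theta_l=(K-l)!/K!$ of the classes begin with a given $\sigma$ of length $l$. Choose the sizes so that $\sigma$ and all its extensions together have size

$$y_l=\frac{\theta_l(L-l)\rho}{L}+\frac{\Delta}{L\,K!}.$$

For $l<L$, the hash $\sigma$ itself then has size $y_l-(K-l)y_{l+1}\ge\theta_l(\rho-\Delta)/L\ge0$. The total size is $y_0$, which is the right side of (4).

To verify (8), take a hash in $\mathcal A\cap\mathcal J_k$. Let $\sigma$ be its shortest prefix that belongs to $\mathcal A$, and let $l$ be the length of $\sigma$. Then $k\notin\sigma$.

*Case $l<L$.* Form $\mathcal A'$ by removing $\sigma$ and its extensions from $\mathcal A$, except those that begin with $\sigma k$. The removed size is at most

$$y_l-y_{l+1}=(\theta_l-\theta_{l+1})\frac{(L-l)\rho}{L}+\theta_{l+1}\frac{\rho}{L}. \tag{9}$$

In a class beginning with $\sigma$ but not with $\sigma k$, we have $F_{\mathcal A'}=\mathbb C^{N_R}$. That class contributes at least $\tau(\mathcal V_k|D_\sigma)\ge(L-l)\rho/L$.

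In a class beginning with $\sigma k$, we have $F_{\mathcal A'}\supseteq D_{\sigma k}$. Each of the $r$ adapted basis vectors of $\mathcal V_k$ is exactly one level higher in $D_{\sigma k}$ than in $D_\sigma$. That class therefore contributes at least $\rho/L$. Hence the right side of (8) is at least (9).

*Case $l=L$.* Remove only $\sigma$. In the single class beginning with $\sigma$, we get $\tau(\mathcal V_k|D_\sigma)=(r-z-N_E)/L=\Delta/L$. Its weight is $1/K!$, so the average is at least $y_L$. ∎

### C. The lower bound in Theorem 3

Assume $\Delta>0$, so that $s<N_T$. If $s\le N_E$, the bound follows from (4) and (6). Now let $s>N_E$, and write $r=N_T$.

Take $L=2$, and let the classes be the six orderings $(a,b,c)$ of the users. In each class choose a subspace $\mathcal W$ with

$$\mathcal V_a\cap\mathcal V_b\subseteq\mathcal W\subseteq\mathcal V_b,\qquad\dim\mathcal W=s+z,\qquad\mathcal W+\mathcal V_c=\mathbb C^{N_R}.$$

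If $2s\le r$, take $\mathcal W=\mathcal V_a\cap\mathcal V_b$. Otherwise that intersection meets $\mathcal V_c$ trivially, and we extend it inside $\mathcal V_b$ to a complement of $\mathcal V_c$. In both cases $\mathcal W\cap\mathcal V_c$ is the triple intersection. Put

$$M_a=(\mathcal V_a,\{0\}),\qquad M_b=(\mathcal V_b,\mathcal W),\qquad M_c=(\mathcal V_c,\mathcal V_c).$$

For two levels, $2\tau(M|F)=[n_1-N_E]^++[n_2-N_E]^+$, where

$$n_2=\dim M^2-\dim(M^2\cap F^1),\qquad n_1+n_2=\sum_{l=1}^2\big(\dim M^l-\dim(M^l\cap F^l)\big).$$

The pairs $(n_1,n_2)$ are as follows. Where a cell has two entries, the other two users are taken in alphabetical order.

| $M$ | $F=\{0\}$ | $F$ = one other profile | $F$ = sum of the others | $F$ = intersection of the others |
|---|---|---|---|---|
| $M_a$ | $(r,0)$ | $(s,0)$; $(s,0)$ | $(0,0)$ | $(r-z,0)$ |
| $M_b$ | $(r,s+z)$ | $(r,[2s-r]^+)$; $(s,s)$ | $(s,0)$ | $(r,s)$ |
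| $M_c$ | $(r,r)$ | $(r,s)$; $(r-z,s)$ | $(r-z,0)$ | $(r,r-z)$ |

Since $\Delta>0$, we have $2s-r<N_E$. The averages of $\tau$ in the four columns are therefore

$$\tau_0=\frac{4\rho+e+z}{6},\quad\tau_1=\frac{3\rho+6e-z}{12},\quad\tau_2=\frac{\rho+e-z}{6},\quad\tau_\cap=\frac{4\rho+e-2z}{6}.$$

Use one hash for each nonempty $\mathcal T\subseteq\{1,2,3\}$. It is owned by a member of $\mathcal T$ and has floor $\sum_{j\notin\mathcal T}M_j$. Its size is $x_{|\mathcal T|}$, where

$$x_1=\tau_2,\qquad x_2=\tau_1-\tau_2=\frac{\rho+4e+z}{12},\qquad x_3=\tau_0-2\tau_1+\tau_2=\frac{2\Delta+3z}{6}.$$

These sizes are nonnegative.

To verify (8), let $\mathcal A'$ consist of the members of $\mathcal A$ that do not contain $k$, and put $\mathcal B=\mathcal A\setminus\mathcal A'$. Since $M_k\subseteq\mathcal V_k\cap F_{\mathcal A'}$, it suffices to show $x(\mathcal B)\le\bar\tau(M_k|F_{\mathcal B})$. There are four cases:

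- If $\mathcal B$ contains $\{1,2,3\}$, then $x(\mathcal B)\le x_1+2x_2+x_3=\tau_0$.
- Otherwise, if $\mathcal B$ contains two pairs, then $x(\mathcal B)\le x_1+2x_2=\tau_\cap-\Delta/3$.
- Otherwise, if $\mathcal B$ contains one pair, then $x(\mathcal B)\le x_1+x_2=\tau_1$.
- Otherwise $x(\mathcal B)=x_1=\tau_2$.

In these cases $\bar\tau(M_k|F_{\mathcal B})$ equals $\tau_0$, $\tau_\cap$, $\tau_1$ and $\tau_2$ respectively. The total size is

$$3x_1+3x_2+x_3=\tau_0+\tau_1+\tau_2=\rho+e+\Delta/12.\qquad∎$$

## VI. Converse

### A. One user in Gaussian noise

Fix a code of length $n$, and put $P_i=1+\sum_k\mathbb E\|X_k(i)\|^2$. By nulling all other users, the eavesdropper can observe user $k$ alone. Hence, for all sequences of matrices with $N_E$ rows,

$$I\big(W_k;(\tilde H_k(i)X_k(i))_{i\le n}\big)\le n\delta_n. \tag{10}$$

For positive definite $\Sigma\preceq\Sigma'$, define

$$t(\Sigma,\Sigma')=\sum_{l>N_E}\log\lambda_l(\Sigma^{-1}\Sigma').$$

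The following lemma bounds what a user conveys through its message together with a suitably chosen added noise.

**Lemma 1.** Fix a user $k$ and matrices $\Sigma(i)\succeq I$. From $X_k^n$ and independent randomness, one can generate a discrete variable $\Theta$, which determines matrices $0\preceq Q(i)\preceq P_iI$, with the following properties. First, $H(\Theta)=O(n\log\log P)$. Second,

$$I(W_k,\Xi;\,H_kX_k+\Xi+Z_\Sigma\,|\,\Theta)\le\sum_i\mathbb E\,t\big(\Sigma(i),\Sigma(i)+H_kQ(i)H_k^*\big)+O(n\log\log P)+n\delta_n.$$

Here, given $\Theta$, the noises $\Xi(i)\sim\mathcal{CN}(0,H_kQ(i)H_k^*)$ and $Z_\Sigma(i)\sim\mathcal{CN}(0,\Sigma(i))$ are mutually independent and independent of $(W_k,X_k^n)$. The implied constants depend only on the channel.

The proof is in Appendix B. As in the statement, we omit the superscript $n$ on sequences.

### B. Proof of Theorem 1

Put $w_k=z_k/(r_k-N_E)$. Relabel the users so that $\mathcal S=\{1,\dots,K'\}$ and $w_1\ge\dots\ge w_{K'}$.

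Start from $\Sigma_0(i)=I$. For $k=1,\dots,K'$ in turn, apply Lemma 1 to user $k$ with $\Sigma=\Sigma_{k-1}$, which is a function of $\Theta_1,\dots,\Theta_{k-1}$. This gives $\Theta_k$, $Q_k$ and $\Xi_k$. Set

$$\Sigma_k(i)=\Sigma_{k-1}(i)+H_kQ_k(i)H_k^*,\qquad t_k(i)=t(\Sigma_{k-1}(i),\Sigma_k(i)).$$

Write $\Theta=(\Theta_1,\dots,\Theta_{K'})$. The joint law of messages, codewords and $\Theta$ is a product over $k$ of the law of $(W_k,X_k)$ and a kernel for $\Theta_k$ given $(X_k,\Theta_{<k})$. Hence, given $\Theta$, the pairs $(W_k,X_k)$ are still independent, and the law of the $k$th pair depends only on $\Theta_{\le k}$. Take the $\Xi_k$ conditionally independent given $\Theta$.

Fix $m\le K'$, and put $Y_m=\sum_{k\le m}H_kX_k+Z$. Reveal the other users' codewords to the receiver. Fano's inequality gives

$$n\sum_{k\le m}R_{s,k}\le I(W_1,\dots,W_m;Y_m|\Theta)+H(\Theta)+n\delta_n.$$

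Define

$$\Psi_k=h(Y_m+\Xi_1+\dots+\Xi_k\,|\,W_{k+1},\dots,W_m,\Theta).$$

Adding independent noise increases entropy, so the mutual information above is at most $\Psi_m-\Psi_0$. Moreover,

$$\begin{aligned}\Psi_k-\Psi_{k-1}&=I(W_k,\Xi_k;\,Y_m+\Xi_1+\dots+\Xi_k\,|\,W_{k+1},\dots,W_m,\Theta)\\&\le I\big(W_k,\Xi_k;\,H_kX_k+\Xi_k+(Z+\Xi_1+\dots+\Xi_{k-1})\,\big|\,\Theta\big).\end{aligned}$$

The inequality reveals the other users' codewords, which are conditionally independent of user $k$. The noise in parentheses has covariance $\Sigma_{k-1}$, so Lemma 1 applies.

Multiply the resulting bound for each $m$ by $w_m-w_{m+1}\ge0$, where $w_{K'+1}=0$, and add. We obtain

$$n\sum_{k\in\mathcal S}w_kR_{s,k}\le\sum_i\mathbb E\sum_{k\in\mathcal S}w_kt_k(i)+O(n\log\log P)+n\delta_n. \tag{11}$$

It remains to bound the inner sum for one time $i$. Let the rows of $B$ be an orthonormal basis of $\mathcal U^\perp$, and put

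$$\psi(\Sigma)=\log\det\Sigma-\log\det(B\Sigma B^*).$$

Let $\lambda_l$ be the eigenvalues of $\Sigma_{k-1}^{-1}\Sigma_k$. They are at least 1, and they equal 1 for $l>r_k$.

By Cauchy interlacing, the $l$th eigenvalue of $(B\Sigma_{k-1}B^*)^{-1}B\Sigma_kB^*$ is at most $\lambda_l$. At most $\operatorname{rank}(BH_k)=r_k-z_k$ of these eigenvalues differ from 1. Therefore

$$\psi(\Sigma_k)-\psi(\Sigma_{k-1})\ \ge\sum_{l=r_k-z_k+1}^{r_k}\log\lambda_l\ \ge\ \frac{z_k}{r_k-N_E}\sum_{l=N_E+1}^{r_k}\log\lambda_l=w_kt_k(i).$$

The second inequality holds because the $\lambda_l$ decrease and $z_k\ge r_k-N_E$.

These bounds telescope, and $\psi(I)=0$. Also $\psi(\Sigma)$ is the log-determinant of a Schur complement of size $\dim\mathcal U$, and $\Sigma_{K'}(i)\preceq(1+cP_i)I$ for a constant $c$. Hence

$$\sum_{k\in\mathcal S}w_kt_k(i)\le\dim\mathcal U\cdot\log(1+cP_i).$$

Substituting in (11), applying Jensen's inequality and letting $n\to\infty$ proves (3). ∎

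### C. Proof of Corollary 1

Taking $\mathcal S=\{k\}$ and $\mathcal U=\mathcal V_k$ gives $d_k\le r_k-N_E$.

(a) Put $r_0=\dim(\mathcal V_1+\mathcal V_2)$. Let $\mathcal U$ be $\mathcal V_1\cap\mathcal V_2$, enlarged by $[r_0-r_2-N_E]^+$ dimensions of $\mathcal V_1$ and $[r_0-r_1-N_E]^+$ dimensions of $\mathcal V_2$. The resulting bound is tight at both corner points

$$(r_1-N_E,\ [r_0-r_1-N_E]^+)\quad\text{and}\quad([r_0-r_2-N_E]^+,\ r_2-N_E).$$

Together with the single-user bounds, it cuts out $\mathcal D_\perp$.

(b) Take $\mathcal U=\bigcap_k\mathcal V_k$.

(c) Write $N_R=qN_T+u$ with $0\le u<N_T$, and put $\rho=N_T-N_E$. For $K\le q$, the single-user bounds suffice.

For $K>q$, we have $d_\Sigma^\perp=q\rho+[u-N_E]^+$. Taking $\mathcal U=\mathbb C^{N_R}$ gives $d_\Sigma\le q\rho+u\rho/N_T$. This is less than $d^\perp_\Sigma+N_E$, and it equals $d^\perp_\Sigma$ when $u=0$.

Finally let $K=q+1$. The tuples $(v_k)\in\prod_k\mathcal V_k$ with $\sum_kv_k=0$ form a space of dimension $N_T-u$. Choose a subspace of it of dimension $\min(N_T-u,\rho)$. Let $\mathcal U_k\subseteq\mathcal V_k$ have dimension $\rho$ and contain the $k$th components of this subspace. Then $\mathcal U=\sum_k\mathcal U_k$ has dimension at most $K\rho-\min(N_T-u,\rho)=d^\perp_\Sigma$. Theorem 1 gives $d_\Sigma\le d^\perp_\Sigma$. ∎

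### D. The upper bound in Theorem 3

For $s\ge N_T$, use Corollary 1(c). For $s<N_T$, it suffices to find $\mathcal U$ of dimension at most $d^\perp_\Sigma+\lceil\Delta/2\rceil$ that meets each $\mathcal V_k$ in at least $\rho$ dimensions.

Each pairwise intersection exceeds the triple intersection by $g=\min(s,N_T-s)$ dimensions. The three pairwise intersections are independent modulo the triple intersection.

*Case $\rho\le z$.* Take a $\rho$-dimensional subspace of the triple intersection.

*Case $z<\rho\le z+2g$.* Add to the triple intersection $\lceil(\rho-z)/2\rceil$ dimensions from each of two pairwise intersections, and $\lfloor(\rho-z)/2\rfloor$ from the third. By (6), the dimension is $\rho+\lceil(\rho-z)/2\rceil\le d_\Sigma^\perp+\lceil\Delta/2\rceil$.

*Case $\rho>z+2g$.* This forces $2s>N_T+N_E$, so $z=0$ and $g=N_T-s$. Start with the sum of the pairwise intersections, which has dimension $3g$. Modulo this sum, the image of $\mathcal V_3$ has dimension $N_T-2g$, and the images of $\mathcal V_1$ and $\mathcal V_2$ are complementary to it and to each other. Add a $(\rho-2g)$-dimensional subspace of the image of $\mathcal V_3$, together with its components in the other two images. The total dimension is $3g+2(\rho-2g)=d_\Sigma^\perp$. ∎

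## VII. Conclusion

The optimality of orthogonalization for two users does not extend to three. We have determined exactly when it fails for three-user generic symmetric channels, and exactly when time division is optimal for any number of users of equal rank. The outer bound also gives the full region for every $K$ when $N_T$ divides $N_R$.

The general $K$-user region remains open, and we do not claim that the constants in (4) and (5) are sharp. The smallest unresolved case is the channel of Section III.

## Appendix A: Proof of Proposition 1

One set of hashes must work against every eavesdropper sequence. We therefore need a hashing lemma with a very small failure probability.

**Lemma 2.** Let $p$ be prime. Let $(B_j)$ be at most $\nu$ random vectors over $\mathbb F_p$, let $O$ be a random variable, and let $m_j\ge0$ be integers with sum $m$. Suppose that

$$\Pr[B_{\mathcal A}=b\,|\,O]\le\beta p^{-m(\mathcal A)}$$

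for all nonempty $\mathcal A$ and all $b$. Let $\kappa>0$ satisfy $\beta(1+m\kappa)^\nu\le1$. Draw independent uniform matrices $\Phi_j$ with $m_j$ rows. Then, for each integer $\ell\ge1$, with probability at least $1-(2^\nu m/\kappa)^\ell$,

$$H\big((\Phi_jB_j)_j\,\big|\,O\big)\ge(m-\ell)\log p-1.$$

*Proof.* Let $B'$ be a conditionally independent copy of $B$ given $O$. Expose the rows one at a time, and accept or reject each. Let $a(\mathcal A)$ be the number of accepted rows that belong to matrices outside $\mathcal A$. Put

$$c_{\mathcal A}=p^{\,m(\mathcal A)+a(\mathcal A)}\Pr[B_{\mathcal A}=B'_{\mathcal A},\text{ and all accepted rows agree on }B\text{ and }B'].$$

Initially $c_\emptyset=1$, and $c_{\mathcal A}\le\beta$ for $\mathcal A\ne\emptyset$.

Accepting a row of $\Phi_j$ leaves $c_{\mathcal A}$ unchanged if $j\in\mathcal A$. If $j\notin\mathcal A$, the increment is nonnegative, because two independent copies of an $\mathbb F_p$-valued variable agree with probability at least $1/p$. For a uniform row $\phi$,

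$$\mathbb E\big[p\,\mathbf 1\{\phi B_j=\phi B_j'\}\big]=1+(p-1)\mathbf 1\{B_j=B_j'\}.$$

Fewer than $m_j$ rows of $\Phi_j$ have been accepted so far. The expected increment is therefore at most $c_{\mathcal A\cup\{j\}}$.

Accept the row if, for every $\mathcal A\not\ni j$, the increment is at most $\kappa c_{\mathcal A\cup\{j\}}$. By Markov's inequality, a row is rejected with conditional probability at most $2^\nu/\kappa$. So $\ell$ or more rows are rejected with probability at most $(2^\nu m/\kappa)^\ell$.

Downward induction on $|\mathcal A|$ shows that $c_{\mathcal A}\le\beta(1+m\kappa)^{\nu-|\mathcal A|}$ at all times, for $\mathcal A\ne\emptyset$. Hence $c_\emptyset\le2$. If $a$ rows are accepted, their outputs thus have collision probability at most $2p^{-a}$. By Jensen's inequality, their entropy given $O$ is at least $a\log p-1$. ∎

### Setup

Delete hashes of size zero, and silence users who own no hash. Restrict each input to $(\ker H_k)^\perp$, so that $H_k$ is injective.

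Fix $\epsilon\in(0,1/2)$ and a block length $n$ divisible by the number of classes. We let $P\to\infty$. Constants may depend on $n$ and $\epsilon$, but not on $P$ or on the eavesdropper's matrices.

User $k$ sends $X_k+Z_k$, where $Z_k$ is private white noise of unit variance. We give the eavesdropper each user's contribution separately. The total leakage is then at most the sum of the individual leakages. For user $k$ we may assume that the eavesdropper sees

$$O_G=\big(G(i)(X_k(i)+Z_k(i))\big)_{i\le n},$$

where each $G(i)$ has $N_E$ orthonormal rows.

Choose a prime $p\in[P,2P]$, and put $m_j=\lfloor(1-2\epsilon)nx_j\rfloor$. For a sequence $v$ in $\mathbb C^{N_R}$, let $B_j(v)$ be the integer vector obtained by rounding the real and imaginary parts of all $\Gamma_{F_j}^{1/2}v(i)$. Here $F_j$ is the floor in the class of slot $i$. All users share matrices $\Phi_j$ over $\mathbb F_p$ with $m_j$ rows.

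In Steps 1–3, fix a user $k$ and drop its index. Let $X\sim\mathcal{CN}(0,PI)$ and $B_j=B_j(HX)$. Put

$$U=(\Phi_jB_j)_{j\in\mathcal J_k},\qquad S=(\Phi_jB_j)_{j\notin\mathcal J_k}.$$

### Step 1: One eavesdropper sequence

Let $T_j(i)$ be $\Gamma_{F_j}^{1/2}HX(i)$ plus independent white noise of unit variance. The covariance $C_{\mathcal A}$ of $X(i)$ given $T_{\mathcal A}(i)$ satisfies

$$C_{\mathcal A}^{-1}=P^{-1}I+\sum_{j\in\mathcal A}H^*\Gamma_{F_j}H\asymp H^*\Gamma_{\mathcal V_k\cap F_{\mathcal A}}H,$$

by (7). For $\mathcal A'\subseteq\mathcal A$, slot $i$ contributes to $I(X;T_{\mathcal A}|O_G,T_{\mathcal A'})$ the amount

$$\log\frac{\det C_{\mathcal A'}}{\det C_{\mathcal A}}-\log\frac{\det(I+GC_{\mathcal A'}G^*)}{\det(I+GC_{\mathcal A}G^*)}.$$

Put $\Lambda=C_{\mathcal A}^{-1/2}C_{\mathcal A'}C_{\mathcal A}^{-1/2}\succeq I$ and $\tilde G=(I+GC_{\mathcal A}G^*)^{-1/2}GC_{\mathcal A}^{1/2}$. The second ratio equals $\det(I+\tilde G(\Lambda-I)\tilde G^*)$. Since $\tilde G$ is a contraction with $N_E$ rows, this is at most $\prod_{l\le N_E}\lambda_l(\Lambda)$.

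The contribution is therefore at least $\sum_{l>N_E}\log\lambda_l(\Lambda)$. Evaluating this in an adapted basis of $\mathcal V_k$ and summing over slots gives

$$I(X;T_{\mathcal A}|O_G,T_{\mathcal A'})\ge n\,\bar\tau(\mathcal V_k\cap F_{\mathcal A'}|F_{\mathcal A})\log P-O(1). \tag{12}$$

Let $\mathcal A_0$, which depends on $G$, minimize

$$I(X;T_{\mathcal A}|O_G)-(1-\epsilon)\,n\,x(\mathcal A)\log P$$

over $\mathcal A\subseteq\mathcal J$. For large $P$, (8) and (12) show that a set meeting $\mathcal J_k$ cannot be a minimizer. So $\mathcal A_0\cap\mathcal J_k=\emptyset$.

Write $O'=(O_G,T_{\mathcal A_0})$. By minimality, every $\mathcal A$ disjoint from $\mathcal A_0$ satisfies

$$I(X;T_{\mathcal A}|O')\ge(1-\epsilon)\,n\,x(\mathcal A)\log P.$$

Given $O'$, the noiseless part $\xi$ of $T_{\mathcal A}$ is Gaussian with a fixed covariance $C$, and $\log\det(I+C)=I(X;T_{\mathcal A}|O')$. The event $B_{\mathcal A}=b$ implies $\|\xi-b\|=O(1)$, with $b$ read as a complex vector. Moreover,

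$$\mathbb E\big[e^{-\|\xi-b\|^2}\,\big|\,O'\big]\le1/\det(I+C).$$

Hence $\Pr[B_{\mathcal A}=b|O']=O(P^{-(1-\epsilon)nx(\mathcal A)})$.

The same bound holds modulo $p$. The coordinates of $\xi$ have variance $O(P)$, so they all lie within $p/3$ of their means except with probability $e^{-\Omega(P)}$. In that range each residue class contains at most one value of $B_{\mathcal A}$.

### Step 2: One choice of hashes for all sequences

Put $\nu=|\mathcal J|$ and $x_*=\min_jx_j$. Apply Lemma 2 to the hashes outside $\mathcal A_0$, with side information $O'$ and

$$\beta=O(P^{-\epsilon nx_*}),\qquad\kappa=P^{\epsilon nx_*/(2\nu)}.$$

Choose an integer $\ell>2\nu N_EN_R/(\epsilon x_*)$. This choice does not depend on $n$.

The sequences $G$ have a $P^{-1/2}$-net of size $O(P^{N_EN_Rn})$. By the union bound, for large $P$, one choice of $(\Phi_j)$ satisfies the conclusion of Lemma 2 for every user and every $G$ in the net.

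The part of $S$ indexed by $\mathcal A_0$ is a function of $B_{\mathcal A_0}$. Also $H(B_{\mathcal A_0}|T_{\mathcal A_0})=O(1)$, because an integer vector with bounded second moment has bounded entropy. The chain rule now gives, for all $G$ in the net,

$$H(U|O_G,S)\ge(m(\mathcal J_k)-\ell)\log P-O(1). \tag{13}$$

### Step 3: Restricting the other users' hashes

Draw $\lceil\log^4P\rceil$ independent samples from the law of $S$. Each value $H(U|O_G,S=\varsigma)$ lies in an interval of length $O(\log P)$. By Hoeffding's inequality, the sample average is within 1 of $H(U|O_G,S)$ except with probability $e^{-\Omega(\log^2P)}$.

Using a union bound over the net and Markov's inequality, fix a list for which this holds throughout the net and the average conditional power is $O(P)$.

From now on, the user picks a uniform index $\iota$ in its list and draws $X$ conditionally on $S$ being the $\iota$th entry. Under this new law, $H(U|O_G)$ obeys the lower bound in (13) on the net.

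For any other $G$, let $G'$ be a nearest net point, and generate $O_{G'}$ with independent noise. Then $O_G-O_{G'}$ has bounded second moment. Hence

$$I(U;O_G|O_{G'})\le I(X;O_G|O_{G'})=O(1),$$

and therefore

$$\inf_GH(U_k|O_G)\ge(m(\mathcal J_k)-\ell)\log P-O(1). \tag{14}$$

### Step 4: The receiver

Since $\Gamma_F\preceq(L+1)I$, the integer vectors $B_j(Y)-\sum_kB_j(H_kX_k)$ have bounded second moments, and so bounded entropy. Given these vectors and $Y$, the receiver knows $\sum_k\Phi_jB_j(H_kX_k)$ for every $j$.

Given also the users' list indices, it can subtract the terms of all users other than the owner of $j$. Hence

$$H(U_k|Y)=O(\log\log P). \tag{15}$$

### Step 5: Strong secrecy

Fix $P$, and treat each block as one use of a channel with the finite input $U_k$. Put $a_k=\sup_GI(U_k;O_G)$, and fix $\eta>0$.

Over $N$ blocks, give user $k$ messages of rate $I(U_k;Y)-a_k-3\eta$. For each message draw $\lceil2^{N(a_k+2\eta)}\rceil$ i.i.d. codewords, one of which is selected uniformly for transmission. The total rate is below $I(U_k;Y)$, so the ensemble error probability vanishes when the receiver treats the other users as noise.

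We use the soft-covering bound [15, Sec. VII]. For $M$ i.i.d. codewords and any threshold $\theta$, the expected variational distance between the output law of a uniformly chosen codeword and the ensemble output law is at most

$$\Pr[\imath>\theta]+\tfrac12\sqrt{2^\theta/M},$$

where $\imath$ is the information density.

In each block, $\imath$ is bounded above by a constant independent of $G$, and $\mathbb E2^{-\imath}\le1$. Taking $\theta=N(a_k+\eta)$, Chernoff's bound makes this expected distance exponentially small, uniformly over eavesdropper sequences.

Changing one codeword changes the distance by at most $1/M$. By McDiarmid's inequality, it exceeds its mean by $N^{-2}$ with probability at most $e^{-2M/N^4}$. This permits a union bound over all messages and over an $N^{-3}$-net of sequences, which has size $N^{O(N)}$.

Because of the noise $Z_k$, moving to a nearest net point changes each output law by $O(N^{-2})$ in variation. Thus, for every sequence, the output laws of all messages are within $O(N^{-2})$ of a common law. Since the messages have $O(N)$ bits, continuity of conditional entropy makes the leakage tend to zero uniformly.

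By Markov's inequality, the codebooks can also be chosen to have power $O(P)$, which does not affect degrees of freedom. As $\eta\to0$, (14) and (15) give the rate

$$\frac1n\Big[\inf_GH(U_k|O_G)-H(U_k|Y)\Big]\ge\frac{m(\mathcal J_k)-\ell}{n}\log P-O(\log\log P).$$

Letting $P\to\infty$, then $n\to\infty$, then $\epsilon\to0$ completes the proof. ∎

## Appendix B: Proof of Lemma 1

Drop the user index. After whitening by $\Sigma(i)^{-1/2}$, put

$$A_i=\Sigma(i)^{-1/2}H,\qquad V_i=A_iX(i)+Z_i,$$

where $Z$ is white. Note that $\|A_i\|\le\|H\|$.

Let $G_i$ be independent $N_E\times N_R$ matrices with i.i.d. $\mathcal{CN}(0,1)$ entries. Put $O_i=G_i(A_iX(i)+\tilde Z_i)$, where $\tilde Z$ is fresh white noise. Let $X'$ be a conditionally independent copy of $X$ given $(G,O)$, and put $D_i=X(i)-X'(i)$.

### A projection inequality

We first show that

$$I(X;X')+N_E\sum_i\mathbb E\log(1+\|A_iD_i\|^2)\le I(X;O|G)+O(n). \tag{16}$$

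The triples $(G,O,X)$ and $(G,O,X')$ have the same law. In particular, each of $X$ and $X'$ is independent of $G$. Hence

$$I(X;X')+I(G;X,X')=I(X,G;X')=I(X;X'|G)\le I(X;O|G).$$

Since the $G_i$ are independent, $I(G;X,X')\ge\sum_iI(G_i;A_iD_i)$.

For fixed $v$, we have $\mathbb Ee^{-\|G_iv\|^2}=(1+\|v\|^2)^{-N_E}$. The Donsker–Varadhan inequality therefore gives

$$I(G_i;A_iD_i)\ge N_E\,\mathbb E\log(1+\|A_iD_i\|^2)-\mathbb E\|G_iA_iD_i\|^2\log e.$$

Both $O_i-G_iA_iX(i)$ and $O_i-G_iA_iX'(i)$ have the law of $G_i\tilde Z_i$. Thus $\mathbb E\|G_iA_iD_i\|^2\le4N_EN_R$, and (16) follows.

### The added noise

Define

$$\Theta_i=\lceil\log(1+\|A_iD_i\|^2)\rceil,\qquad Q(i)=(P_i^{-1}I+2^{-\Theta_i}A_i^*A_i)^{-1},\qquad\Lambda_i=I+A_iQ(i)A_i^*.$$

Then $Q(i)\preceq P_iI$ and $\Lambda_i\preceq(1+2^{\Theta_i})I$. Since $\mathbb E\|D_i\|^2\le4P_i$,

$$\mathbb E\,D_i^*A_i^*\Lambda_i^{-1}A_iD_i\le\mathbb E\,D_i^*Q(i)^{-1}D_i\le5. \tag{17}$$

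A nonnegative integer variable of mean $\mu$ has entropy at most $\log(1+\mu)+\log e$. Also $\mathbb E\Theta_i\le1+\log(1+4\|H\|^2P_i)$. Jensen's inequality now gives $H(\Theta)=O(n\log\log P)$.

With $\Xi$ also whitened, the quantity to be bounded is

$$h(V+\Xi|\Theta)-h(V|W,\Theta). \tag{18}$$

For the first term of (18), use the Markov chain $X'-(X,\Theta)-(V+\Xi)$. Then compare $A_iD_i+\Xi(i)+Z_i$ with the density $\mathcal{CN}(0,\Lambda_i)$, using (17). This gives

$$\begin{aligned}h(V+\Xi|\Theta)&\le I(X;X'|\Theta)+\sum_ih(A_iD_i+\Xi(i)+Z_i\,|\,\Theta_i)\\&\le I(X;X')+H(\Theta)+h(Z)+\sum_i\mathbb E\log\det\Lambda_i+5n\log e.\end{aligned}$$

For the second term, note that $O$ is a degraded version of $V$. Given $G$, it is also a noisy observation of $X$ through the $N_E$-row matrices $G_iA_i$. So (10) gives $I(W;O|G)\le n\delta_n$, and

$$\begin{aligned}h(V|W,\Theta)&\ge h(Z)+I(X;V|W)-H(\Theta)\\&\ge h(Z)+I(X;O|W,G)-H(\Theta)\\&\ge h(Z)+I(X;O|G)-n\delta_n-H(\Theta).\end{aligned}$$

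Subtract these bounds and apply (16). Since

$$N_E\log(1+\|A_iD_i\|^2)\ge N_E\log(1+2^{\Theta_i})-2N_E\ge\sum_{l\le N_E}\log\lambda_l(\Lambda_i)-2N_E,$$

the quantity (18) is at most

$$\sum_i\mathbb E\sum_{l>N_E}\log\lambda_l(\Lambda_i)+2H(\Theta)+O(n)+n\delta_n.$$

The eigenvalues of $\Lambda_i$ are those of $\Sigma(i)^{-1}(\Sigma(i)+HQ(i)H^*)$, which proves the lemma. ∎
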